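\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dp}{\mathcal{D}^{1,p}_0(\RN)}
\newcommand{\Dq}{\mathcal{D}^{s,q}_0(\RN)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ent}{Ent}

\title{Solutions of the isocritical mixed local-nonlocal $(p,q)$ Laplace equation:
exact decay, symmetry, and non-uniqueness}
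\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite-energy solutions of
\[
-\Delta_pu+(-\Delta)^s_qu=|u|^{p^*-2}u\qquad\text{in }\RN
\]
when $p^*=q_s^*$. Gupta, Malhotra and Sreenadh proved that positive, radial, decreasing solutions are comparable to $|x|^{-(N-p)/(p-1)}$ at infinity, provided $sq\ne1$. For all $N\ge2$, $1<p<N$ and $0<s<1$ we prove that (i) $|x|^{(N-p)/(p-1)}u(x)$ has an explicit limit at infinity for every solution, with no assumption on sign or symmetry, and the gradient has the corresponding asymptotics; (ii) every nontrivial nonnegative solution is radial and strictly decreasing about a point. We then show that (iii) positive solutions are in general not unique up to translations and dilations: there are at least two in every dimension when $p$ is close to $N$ and $s$ is small. Uniqueness also fails for the critical equation of the fractional $q$-Laplacian alone.
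\end{abstract}

\section{Introduction}

The operator $\mathcal L_{p,q}=-\Delta_p+(-\Delta)^s_q$ describes a medium in which two nonlinear diffusions act together. One is driven by the gradient and the other by jumps of all lengths:
\[
\Delta_pu=\dive(|\nabla u|^{p-2}\nabla u),\qquad
(-\Delta)^s_qu(x)=2\,\mathrm{P.V.}\!\int_{\RN}\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{N+sq}}\,dy .
\]
Maximum principles and regularity in the linear case were developed by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. Garain and Kinnunen \cite{GK} obtained H\"older estimates and Harnack inequalities for $p=q$. For $p>sq$, H\"older continuity of the gradient is due to De Filippis and Mingione \cite{DM} in the interior, and to Antonini and Cozzi \cite{AC} up to the boundary.

\subsection*{Motivation and the classification problem}

Throughout the paper we assume
\begin{equation}\label{eq:iso}
N\ge2,\qquad 1<p<N,\qquad 0<s<1,\qquad q=\frac{Np}{N-p+sp}.
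\end{equation}
The last condition says that $p^*=\frac{Np}{N-p}$ equals $q_s^*=\frac{Nq}{N-sq}$. Gupta, Malhotra and Sreenadh \cite{GMS} call this the \emph{isocritical} regime. In this regime the equation
\begin{equation}\tag{$\mathcal P$}\label{eq:P}
-\Delta_pu+(-\Delta)^s_qu=|u|^{p^*-2}u\quad\text{in }\RN,\qquad u\in\Dp,
\end{equation}
is invariant under translations and under the \emph{dilations} $u\mapsto R^{(N-p)/p}u(R\,\cdot)$, $R>0$.

For $-\Delta_pu=u^{p^*-1}$, the positive solutions of finite energy form a single orbit of these symmetries. This was proved in \cite{CGS} for $p=2$ and in \cite{DMMS,Vetois,Sciunzi} for the other values of $p$. The proof for $p\neq2$ has three stages: sharp decay, radial symmetry, and uniqueness of the radial profile. The same classification holds for the fractional Laplacian \cite{Lieb,CLO,Li}. For the fractional $q$-Laplacian, Brasco, Mosconi and Squassina \cite{BMS} found the decay of the Sobolev extremals. Xu and Yang \cite{XY} recently proved symmetry and precise asymptotics for continuous nonnegative solutions of finite energy when $1<q\le2$. To our knowledge the third stage has been open for $q\ne2$.

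For \eqref{eq:P}, the authors of \cite{GMS} construct a radial ground state. They also prove \cite[Theorem 1.2]{GMS} that a positive, radial, decreasing solution is comparable at infinity to $|x|^{-\alpha}$, where
\[
\alpha:=\frac{N-p}{p-1},
\]
provided $q\ne\frac{p(N-1)}{N-p}$, that is, $sq\ne1$. They leave open the case $sq=1$ and the symmetry of ground states \cite[Remarks 1.4 and 1.5]{GMS}. Their later paper \cite{MGS} gives a Pohozaev identity and treats existence and nonexistence for other exponents.

We carry out the first two stages for \eqref{eq:P} in the whole range \eqref{eq:iso}, and we show that the third is false in general.

\subsection*{Main results and methodology}

\noindent\textbf{Exact decay (Sections \ref{sec:grad} and \ref{sec:decay}).}
Let $\omega_N$ be the volume of the unit ball.

\begin{theorem}\label{thm:decay}
Assume \eqref{eq:iso} and let $u$ be any weak solution of \eqref{eq:P}. Then $u\in C^{1,\gamma}(\RN)$ for some $\gamma>0$, and
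\begin{equation}\label{eq:upper}
|u(x)|+(1+|x|)\,|\nabla u(x)|\le C(1+|x|)^{-\alpha}\qquad\text{in }\RN .
\end{equation}
Moreover, as $|x|\to\infty$,
\begin{equation}\label{eq:limit}
|x|^\alpha u(x)\to c_u,\qquad |x|^{\alpha+1}\nabla u(x)+\alpha c_u\frac{x}{|x|}\to0,
\end{equation}
where the real number $c_u$ is determined by
\begin{equation}\label{eq:cu}
N\omega_N\,|\alpha c_u|^{p-2}\alpha c_u=\int_{\RN}|u|^{p^*-2}u\,dx .
\end{equation}
If $u\ge0$ and $u\not\equiv0$, then $c_u>0$ and $u>0$ at every point.
\end{theorem}

The proof uses no barriers, and the value $sq=1$ plays no role in it. We write the short-range part of the nonlocal term as a divergence. This gives a $C^{1,\gamma}$ estimate that is uniform as the coefficient of that term tends to zero. The upper bound then follows from a weak Lebesgue estimate and a doubling argument, following the scheme of V\'etois \cite{Vetois} for the $p$-Laplacian (see also \cite{PQS}). The limit is identified by a blow-down.

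\medskip
\noindent\textbf{Radial symmetry (Section \ref{sec:sym}).}

\begin{theorem}\label{thm:sym}
Assume \eqref{eq:iso}. Every nontrivial nonnegative weak solution of \eqref{eq:P} is radially symmetric and strictly decreasing about some point.
\end{theorem}

This answers the question in \cite[Remark 1.4]{GMS} for every $p$, and for all nonnegative solutions rather than only ground states. We use moving planes. Near infinity the $p$-Laplacian is nondegenerate by Theorem \ref{thm:decay}, and a weighted Hardy inequality applies, as in \cite{Sciunzi}. On compact sets the nonlocal term lets the plane move, so no information on the critical set of $u$ is needed. The reflection identity for the nonlocal term is taken from \cite{CL,XY}. The idea of using strict separation on a single ball appears in \cite{XY}; see \cite{BRS,YZ} for related comparison principles.

\medskip
\noindent\textbf{Non-uniqueness (Section \ref{sec:non}).}

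\begin{theorem}\label{thm:non}
There is an absolute constant $\e_0\in(0,\frac12)$ with the following property. Let $N\ge2$ and $(1-\e_0)N\le p<N$. Then there is $s_0=s_0(N,p)>0$ such that, for $0<s<s_0$ and $q$ as in \eqref{eq:iso}, problem \eqref{eq:P} has two positive solutions which cannot be obtained from each other by translations and dilations.
\end{theorem}

The same proof applies when the local term is absent.

\begin{theorem}\label{thm:frac}
For $N,p,s,q$ as in Theorem \ref{thm:non}, the equation $(-\Delta)^s_qu=u^{q_s^*-1}$ has two nontrivial nonnegative radial weak solutions in $\Dq$ which cannot be obtained from each other by translations and dilations.
\end{theorem}

Here is the idea. Consider the distribution of $-\log u$ under the measure $u^{p^*}dx$. As $s\to0$, the energy is governed by a cross entropy between this distribution and a random translate of it. The translation has size $L=\log p^*$ and fluctuations of order one. For large $L$, distributions of low energy therefore tend to concentrate near a lattice of spacing $L$. Such a distribution can be moved by $L$ in two ways: by a dilation of $u$, which turns the lattice once around $\R/L\mathbb Z$, or by transferring mass from each lattice site to the next. Together these motions give a noncontractible loop below the first level at which compactness fails, and this forces a second solution. The picture resembles the Peierls--Nabarro barrier for discrete solitons \cite{KC}, except that here the lattice is created by the solution.

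\begin{remark}
The examples have $s$ small, so $sq<1$. We do not decide whether uniqueness holds for other parameters, in particular for $sq\ge1$. We also do not decide whether ground states, or the extremals of the fractional Sobolev inequality, are unique: the second solution may have higher energy.
\end{remark}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the notation, the results we quote, and the integral estimates. The uniform gradient estimate is proved in Section \ref{sec:grad}. Theorems \ref{thm:decay} and \ref{thm:sym} are proved in Sections \ref{sec:decay} and \ref{sec:sym}, and Theorems \ref{thm:non} and \ref{thm:frac} in Section \ref{sec:non}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $B_\rho(x)$ for open balls, $B_\rho=B_\rho(0)$, $\|\cdot\|_r$ for the norm of $L^r(\RN)$, $(u)_Q$ for the mean of $u$ over $Q$, and $p'=\frac p{p-1}$. We set
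\[
P:=p^*,\quad \sigma:=sq,\quad\beta:=\frac{N-p}{p},\quad J_q(t):=|t|^{q-2}t,\quad K(x,y):=|x-y|^{-N-\sigma}.
\]
From \eqref{eq:iso} one checks that
\begin{gather}
p<q<P,\quad\sigma<p,\quad \beta=\frac NP=\frac{N-\sigma}{q},\quad \beta(q-p)=p-\sigma,\quad\beta(P-p)=p,\label{eq:exp1}\\
\alpha>\beta,\quad(\alpha+1)(p-1)=N-1,\quad\alpha(P-1)=N+p',\quad \alpha(q-1)+\sigma>N.\label{eq:exp2}
\end{gather}
The last inequality holds because $\alpha=\beta p'>\beta q'$. The constants $c,C>0$ may change from line to line. In statements about a fixed solution they may depend on that solution.

\subsection{Function spaces and notion of solution}
Put $[u]_{1,p}=\|\nabla u\|_p$ and
\[
\langle u,\varphi\rangle_{s,q}=\iint_{\R^{2N}}J_q(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy,
\qquad [u]_{s,q}^q=\langle u,u\rangle_{s,q}.
\]
We write $[u]_{s,q,Q}$ when the integral is restricted to $Q\times Q$. The spaces $\Dp$ and $\Dq$ consist of the functions in $L^P(\RN)$ with $[u]_{1,p}<\infty$ and $[u]_{s,q}<\infty$, respectively. Smooth compactly supported functions are dense in both (see \cite{BGV}), and
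\begin{equation}\label{eq:emb}
\|u\|_P\le C[u]_{s,q}\le C'[u]_{1,p}
\end{equation}
by the fractional Sobolev inequality and \cite[Theorem 7.28]{Leoni}.

\begin{definition}
As in \cite{GMS}, a function $u\in\Dp$ is a weak solution of \eqref{eq:P} if
\[
\int_{\RN}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx+\langle u,\varphi\rangle_{s,q}=\int_{\RN}|u|^{P-2}u\,\varphi\,dx\qquad\text{for all }\varphi\in\Dp.
\]
\end{definition}

\subsection{Results from the literature}
Let $B'\Subset B$ be concentric balls, and let $v\in W^{1,p}(B)\cap L^\infty(B)$ be a weak solution of $\dive(|\nabla v|^{p-2}\nabla v+F)=0$ in $B$.
\begin{itemize}
\item[(R1)] If $p<r<\infty$ and $F\in L^{r/(p-1)}(B)$, then $\nabla v\in L^r(B')$ \cite{KZ}.
\item[(R2)] If $F$ is H\"older continuous on $\overline B$, then $v\in C^{1,\gamma}(B')$ for some $\gamma>0$ \cite{Lie88}, \cite[Theorem 1.7]{Lie91}.
\end{itemize}
In both cases the norm in the conclusion is bounded in terms of $N$, the exponents, the radii, and the norms of $v$ and $F$ in the hypotheses. We also use the following inequalities.
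\begin{itemize}
\item[(R3)] $\int_{\RN}|u|^q|x|^{-\sigma}dx\le C[u]_{s,q}^q$ for $u\in\Dq$ \cite{FS}.
\item[(R4)] $\|u-(u)_Q\|_{L^P(Q)}\le C[u]_{s,q,Q}$ for every ball $Q$, with $C$ independent of $Q$. This follows from \cite[Theorem 6.7]{DPV}, Jensen's inequality and scaling.
\end{itemize}

\subsection{Uniform estimates}
For nonnegative solutions the next result is contained in \cite[Propositions 2.1 and 6.1]{GMS}. We give a proof that allows changes of sign.

\begin{proposition}\label{prop:weak}
Let $u$ be a weak solution of \eqref{eq:P} and $V(h):=|\{|u|>h\}|$. Then $u\in L^\infty(\RN)$ and $V(h)\le Ch^{-N/\alpha}$ for all $h>0$.
\end{proposition}

\begin{proof}
Let $g$ be Lipschitz and nondecreasing on $[0,\infty)$, with $g(0)=0$ and $g'\in\{0,1\}$ a.e. Test the equation with $\operatorname{sign}(u)g(|u|)$. The nonlocal term is nonnegative, so Sobolev's inequality gives
\begin{equation}\label{eq:test}
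\|g(|u|)\|_P^p\le C\int_{\RN}|u|^{P-1}g(|u|)\,dx .
\end{equation}
For $j\in\mathbb Z$ put $a_j=2^{jP}V(2^j)$ and $c_j=\sum_{k\ge j}2^{j-k}a_k$. Since $u\in L^P$, both sequences are summable. Taking $g(t)=\min\{(t-2^j)^+,2^j\}$ in \eqref{eq:test}, we get
\begin{equation}\label{eq:rec}
a_{j+1}\le Cc_j^{\varkappa},\qquad\varkappa:=P/p>1 .
\end{equation}

\textbf{Step 1: large values.} Let $b_j=\sup_{k\ge j}a_k$. Then $b_j\to0$ as $j\to+\infty$, and $b_{j+1}\le Cb_j^\varkappa$. Hence $b_j$ decays faster than any geometric sequence, and $u\in L^r$ for $P\le r<\infty$. Now take $g(t)=(t-h)^+$ in \eqref{eq:test}. H\"older's inequality gives, for $k>h>0$ and large $r$,
\[
(k-h)^{p-1}V(k)^{\frac{p-1}P}\le C_r\,V(h)^{1-\frac1P-\frac1r}.
\]
For large $r$ the exponent on the right exceeds $\frac{p-1}{P}$. By Stampacchia's iteration lemma, $V(h)=0$ for large $h$.

\textbf{Step 2: small values.} Let $d_j=\sup_{k\le j}c_k$, which tends to $0$ as $j\to-\infty$. Since $c_k=a_k+\frac12c_{k+1}$, \eqref{eq:rec} gives $d_j\le Cd_j^\varkappa+\frac12d_{j+1}$. Fix $t\in(1/\varkappa,1)$. For all sufficiently negative $j$ we obtain $d_j\le2^{-t}d_{j+1}$. Thus $c_j\le C2^{tj}$ and $a_j\le C2^{t\varkappa j}$ for $j\le0$. It follows that $\sum_{k\in\mathbb Z}2^{-k}a_k<\infty$, so $c_j\le C2^j$ for all $j$. By \eqref{eq:rec}, $V(2^j)\le C2^{-j(P-\varkappa)}$, and $P-\varkappa=N/\alpha$.
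\end{proof}

\begin{lemma}\label{lem:tail}
Let $u$ be a weak solution of \eqref{eq:P}. There is $\eta>0$ such that
\[
\int_{\RN}\frac{|u(y)|^{q-1}}{(\rho+|x-y|)^{N+\sigma}}\,dy\le C\rho^{-N-\eta}\qquad\text{for all }x\in\RN,\ \rho>0 .
\]
\end{lemma}

\begin{proof}
Let $r>\max\{q-1,N/\alpha\}$. By Proposition \ref{prop:weak}, $\int|u|^r<\infty$. H\"older's inequality gives the estimate with $\eta=\sigma+N(q-1)/r-N$. As $r$ decreases to $\max\{q-1,N/\alpha\}$, this number tends to $\sigma+\min\{N,\alpha(q-1)\}-N$, which is positive by \eqref{eq:exp2}.
\end{proof}

\section{Gradient Estimates}\label{sec:grad}

Interior $C^{1,\gamma}$ regularity for $p>sq$ is known \cite{DM}. We need a version in which the nonlocal term has a coefficient $\e$ that may be small, and only $\e$ times the tail is controlled.

\begin{proposition}\label{prop:grad}
Let $v\in\Dp$ be a weak solution of $-\Delta_pv+\e(-\Delta)^s_qv=f$ in $B_1$. Suppose that
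\[
0\le\e\le M,\qquad |v|\le M\text{ and }|f|\le M\text{ in }B_1,\qquad\e\int_{B_1^c}\frac{|v(y)|^{q-1}}{|y|^{N+\sigma}}\,dy\le M .
\]
Then $\|v\|_{C^{1,\gamma}(B_{1/2})}\le C$, where $\gamma>0$ and $C$ depend only on $N,p,s,M$.
\end{proposition}

\begin{proof}
Since $\sigma<p$, we can fix $\kappa$ with $\max\{\sigma-1,0\}<\kappa<p-1$. Then $|J_q(t)|\le C|t|^\kappa$ for $|t|\le2M$. Let $r_j=p\,(\frac{p-1}\kappa)^j$, and fix $n$ so large that $\gamma_0:=1-N/r_n$ is positive and $\gamma_0\kappa>\sigma-1$. Put $\rho=1/(4n+8)$ and $D_j=B_{1-j\rho}$, so that $D_{2n+4}=B_{1/2}$.

\textbf{Step 1: the long-range part.} Let $\varphi$ be supported in $D_1$. The pairs with $|x-y|\ge\rho$ contribute $\int f_1\varphi$ to $\e\langle v,\varphi\rangle_{s,q}$, where
\[
f_1(x)=2\e\int_{|x-y|\ge\rho}J_q(v(x)-v(y))K(x,y)\,dy .
\]
For $x\in D_1$ and $|y|\ge1$ we have $|x-y|\ge\rho|y|$. Hence $|f_1|\le C$ in $D_1$. Let $H$ be the gradient of the Newtonian potential of $(f-f_1)\mathbf 1_{D_1}$, with the sign chosen so that $\dive H=f-f_1$ in $D_1$. Then $\|H\|_{C^{0,1/2}(B_1)}\le C$.

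\textbf{Step 2: an energy bound.} Test with $v\zeta^q$, where $\zeta\in C_c^\infty(D_1)$, $0\le\zeta\le1$ and $\zeta=1$ on $D_2$. Let $x,y\in B_1$, say with $\zeta(x)\ge\zeta(y)$, and put $d=|v(x)-v(y)|\,\zeta(x)$. Then
\[
J_q(v(x)-v(y))\big(v\zeta^q(x)-v\zeta^q(y)\big)\ge d^q-qMd^{q-1}|\zeta(x)-\zeta(y)|\ge-C|x-y|^q .
\]
So the pairs with $|x-y|<\rho$ contribute at least $-C$, and
\[
\int|\nabla v|^p\zeta^q\le C\int|\nabla v|^{p-1}\zeta^{q-1}+C .
\]
Since $q>p$, Young's inequality gives $\|\nabla v\|_{L^p(D_2)}\le C$.

\textbf{Step 3: the short-range part is a divergence.} For $\varphi\in C_c^\infty(D_1)$ write $\varphi(x+z)-\varphi(x)=\int_0^1\nabla\varphi(x+tz)\cdot z\,dt$. The pairs with $|x-y|<\rho$ then contribute $\int G\cdot\nabla\varphi$, where
\[
G(x)=\e\int_{|z|<\rho}\int_0^1J_q\big(v(x+(1-t)z)-v(x-tz)\big)\frac{z}{|z|^{N+\sigma}}\,dt\,dz .
\]
Fubini's theorem applies because $v\in W^{1,p}(B_1)$ and $\kappa>\sigma-1$. Therefore
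\[
\dive\big(|\nabla v|^{p-2}\nabla v+G+H\big)=0\qquad\text{in }D_1 .
\]
For $r\ge p$, Minkowski's inequality gives
\[
\|G\|_{L^{r/\kappa}(D_{j+1})}\le C\|\nabla v\|_{L^r(D_j)}^\kappa\int_{|z|<\rho}|z|^{\kappa+1-N-\sigma}dz\le C\|\nabla v\|_{L^r(D_j)}^\kappa .
\]

\textbf{Step 4: iteration.} Note that $r_j/\kappa=r_{j+1}/(p-1)$. By Step 3 and (R1), a bound for $\nabla v$ in $L^{r_j}(D_{2j+2})$ yields one in $L^{r_{j+1}}(D_{2j+4})$. Start from Step 2. After $n$ steps, Morrey's inequality bounds $v$ in $C^{0,\gamma_0}(D_{2n+2})$.

For $x\in D_{2n+3}$, the factor $J_q(\cdots)$ in the definition of $G$ is now bounded by $C|z|^{\gamma_0\kappa}$. It is also H\"older continuous in $x$ with exponent $\gamma_1=\gamma_0\min\{1,q-1\}$, uniformly in $t$ and $z$. Its increment between $x$ and $x'$ is thus at most $C|z|^{(1-\lambda)\gamma_0\kappa}|x-x'|^{\lambda\gamma_1}$ for any $\lambda\in(0,1)$. Choose $\lambda$ so small that $(1-\lambda)\gamma_0\kappa>\sigma-1$. Then $G$ is bounded in $C^{0,\lambda\gamma_1}(D_{2n+3})$, and (R2) finishes the proof.
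\end{proof}

\section{Decay Estimates}\label{sec:decay}

In this section $u$ is a weak solution of \eqref{eq:P}. For $x_0\in\RN$ and $\rho,a>0$, put $v=u(x_0+\rho\,\cdot)/a$. By \eqref{eq:exp1} and Lemma \ref{lem:tail},
\begin{equation}\label{eq:scale}
\begin{gathered}
-\Delta_pv+\e(-\Delta)^s_qv=(\rho^\beta a)^{P-p}|v|^{P-2}v,\qquad \e=(\rho^\beta a)^{q-p},\\
\e\int_{B_1^c}\frac{|v(y)|^{q-1}}{|y|^{N+\sigma}}\,dy\le C\rho^{-\eta}(\rho^\alpha a)^{1-p}.
\end{gathered}
\end{equation}
With $\rho=a=1$, Propositions \ref{prop:weak} and \ref{prop:grad} show that $u\in C^{1,\gamma}(\RN)$. Since $u\in L^P$, it follows that $u\to0$ at infinity.

\subsection{Upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
Suppose that $|x_k|^\alpha|u(x_k)|\to\infty$ for some sequence $(x_k)$. Then $|x_k|\to\infty$. Put $d_k(x)=\frac12|x_k|-|x-x_k|$, and let $y_k$ maximize $d_k^\alpha|u|$ on the ball $\{d_k\ge0\}$. With $a_k=|u(y_k)|$ we have
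\[
a_k\to0,\qquad d_k(y_k)^\alpha a_k\to\infty,\qquad |u|\le2^\alpha a_k\ \text{ in }B_{d_k(y_k)/2}(y_k).
\]
Fix $\Lambda\ge1$ and let $\rho_k=\Lambda a_k^{-1/\alpha}$. Then $\rho_k\to\infty$, and $\rho_k\le d_k(y_k)/2$ for large $k$. Also $\rho_k^\alpha a_k\ge1$, and $\rho_k^\beta a_k\to0$ because $\beta<\alpha$.

By \eqref{eq:scale}, Proposition \ref{prop:grad} applies to $v_k=u(y_k+\rho_k\,\cdot)/a_k$ with $M=2^\alpha$ for large $k$. Since $|v_k(0)|=1$, we get $|v_k|>\frac12$ on a ball whose radius does not depend on $k$ or $\Lambda$. Hence
\[
V(a_k/2)\ge c\rho_k^N=c\Lambda^Na_k^{-N/\alpha}
\]
with $c$ independent of $\Lambda$. For large $\Lambda$ this contradicts Proposition \ref{prop:weak}. So $|u(x)|\le C(1+|x|)^{-\alpha}$.

For $|x_0|\ge2$ we may now apply Proposition \ref{prop:grad} with $\rho=|x_0|/2$ and $a=\rho^{-\alpha}$ in \eqref{eq:scale}. This gives the gradient bound in \eqref{eq:upper}.
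\end{proof}

The last application also shows that the functions $u_R:=R^\alpha u(R\,\cdot)$ are bounded in $C^{1,\gamma}$ on compact subsets of $\RN\setminus\{0\}$ as $R\to\infty$.

\subsection{The limit at infinity}

\begin{lemma}\label{lem:flux}
Let $W$ be the limit in $C^1_{\rm loc}(\RN\setminus\{0\})$ of a sequence $u_{R_k}$ with $R_k\to\infty$. Then, for every $\varphi\in C_c^\infty(\RN)$ that is constant near $0$,
\begin{equation}\label{eq:flux}
\int_{\RN}|\nabla W|^{p-2}\nabla W\cdot\nabla\varphi\,dx=\varphi(0)\int_{\RN}|u|^{P-2}u\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:P} with $\varphi_R=\varphi(\cdot/R)$. By \eqref{eq:exp2}, the local term equals $\int|\nabla u_R|^{p-2}\nabla u_R\cdot\nabla\varphi$. By \eqref{eq:exp2} and \eqref{eq:upper}, $|u|^{P-1}$ is integrable, so the right-hand side converges to that of \eqref{eq:flux}. It remains to show that $\langle u,\varphi_R\rangle_{s,q}\to0$.

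Choose $\delta\in(0,1)$ so that $\varphi$ is constant on $B_{2\delta}$ and supported in $B_{1/\delta}$. By Lemma \ref{lem:tail}, the pairs with $|x-y|\ge\delta R$ contribute at most
\[
C\int_{B_{R/\delta}}\Big(R^{-\sigma}|u(x)|^{q-1}+\int_{|x-y|\ge\delta R}|u(y)|^{q-1}K(x,y)\,dy\Big)dx\le CR^{-\eta}.
\]
If $|x-y|<\delta R$ and $\varphi_R(x)\ne\varphi_R(y)$, the segment $[x,y]$ lies in $\{\delta R\le|z|\le2R/\delta\}$. By \eqref{eq:upper}, these pairs contribute at most
\[
CR^NR^{-(\alpha+1)(q-1)-1}\int_{|z|<\delta R}|z|^{q-N-\sigma}dz=CR^{N-\sigma-\alpha(q-1)},
\]
which tends to $0$ by \eqref{eq:exp2}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:decay}]
\textbf{Step 1: the limit.} The idea comes from the study of isolated singularities in \cite{KV}. Let $\bar c=\limsup_{|x|\to\infty}|x|^\alpha u(x)$. Take a sequence $x_k\to\infty$ realizing it, and let $W$ be a subsequential limit of $u_{|x_k|}$. By \eqref{eq:flux}, $W$ is $p$-harmonic in $\RN\setminus\{0\}$. Also $W\le\bar c|x|^{-\alpha}$, with equality at some point of the unit sphere.

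We claim that $W=\bar c|x|^{-\alpha}$. If $\bar c=0$, this is the strong maximum principle for $p$-harmonic functions. If $\bar c\neq0$, the two $p$-harmonic functions have the same nonzero gradient at every contact point. Near such a point their difference solves a linear, uniformly elliptic equation in divergence form, so it vanishes there by Harnack's inequality. The contact set is thus open and closed in the connected set $\RN\setminus\{0\}$, which proves the claim.

For this $W$, the left-hand side of \eqref{eq:flux} equals $N\omega_NJ_p(\alpha\bar c)\varphi(0)$. Hence $\bar c=c_u$. Applying the same argument to $-u$, we find that the lower limit is $c_u$ too. So $u_R\to c_u|x|^{-\alpha}$ in $C^1_{\rm loc}(\RN\setminus\{0\})$, which is \eqref{eq:limit}.

\textbf{Step 2: positivity.} Let $u\ge0$ and $u\not\equiv0$. By \eqref{eq:cu}, $c_u>0$, so $u>0$ on $\{|x|\ge R-1\}$ for some $R>1$. Suppose that $u$ vanishes at some point. For small $\delta>0$, the function $\varphi=(\delta-u)^+\mathbf 1_{B_R}$ is Lipschitz, nonzero and supported in $B_{R-1}$. Use it as a test function. The local term and the pairs in $B_R\times B_R$ give nonpositive contributions, while the right-hand side is nonnegative. Hence
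\[
0\le\int_{B_{R-1}}\varphi(x)\int_{B_R^c}J_q(\delta-u(y))K(x,y)\,dy\,dx .
\]
As $\delta\to0$, the inner integral converges to $-\int_{B_R^c}u(y)^{q-1}K(x,y)\,dy\le-c$, uniformly for $x\in B_{R-1}$. This is a contradiction.
\end{proof}

\section{Radial Symmetry}\label{sec:sym}

Let $u$ be a nontrivial nonnegative solution. By Theorem \ref{thm:decay}, there is $R_0\ge1$ such that
\begin{equation}\label{eq:two}
\begin{gathered}
c(1+|x|)^{-\alpha}\le u\le C(1+|x|)^{-\alpha}\quad\text{and}\quad|\nabla u|\le Cu^{1+1/\alpha}\quad\text{in }\RN,\\
|\nabla u|\ge c|x|^{-\alpha-1}\quad\text{in }B_{R_0}^c .
\end{gathered}
\end{equation}
For $\lambda\in\R$ let $\Sigma_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and put
\[
u_\lambda(x)=u(x^\lambda),\quad\varphi_\lambda=(u-u_\lambda)^+\mathbf 1_{\Sigma_\lambda},\quad K_\lambda(x,y)=K(x,y)-K(x,y^\lambda).
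\]
The function $\varphi_\lambda$ is Lipschitz, belongs to $\Dp$, and satisfies $0\le\varphi_\lambda\le u$. For $x,y\in\Sigma_\lambda$ we have
\begin{equation}\label{eq:refl}
|x-y^\lambda|^2-|x-y|^2=4(x_1-\lambda)(y_1-\lambda),
\end{equation}
so $K_\lambda>0$ there. Define
\[
\mathcal N_\lambda=\iint_{\Sigma_\lambda\times\Sigma_\lambda}\big[J_q(u(x)-u(y))-J_q(u_\lambda(x)-u_\lambda(y))\big]\big(\varphi_\lambda(x)-\varphi_\lambda(y)\big)K_\lambda\,dx\,dy .
\]
The integrand is nonnegative, because $J_q$ and $t\mapsto t^+$ are nondecreasing.

\begin{lemma}\label{lem:mp}
There are constants $R$ and $C$, independent of $\lambda$, such that
\begin{equation}\label{eq:mp}
\int_{B_R^c}|x|^{\alpha-N}\varphi_\lambda^2\,dx+\mathcal N_\lambda\le C\int_{B_R}\varphi_\lambda^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Test the equations for $u$ and $u_\lambda$ with $\varphi=\varphi_\lambda$ and subtract.

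\emph{Nonlocal term.} Write $a=u(x)$, $\bar a=u_\lambda(x)$, $b=u(y)$, $\bar b=u_\lambda(y)$. Reflecting the integrals over $\Sigma_\lambda^c$ and using the symmetry in $x$ and $y$, we obtain
\begin{multline*}
\langle u,\varphi\rangle_{s,q}-\langle u_\lambda,\varphi\rangle_{s,q}=\mathcal N_\lambda\\
+2\iint_{\Sigma_\lambda\times\Sigma_\lambda}\big[J_q(a-b)-J_q(\bar a-b)+J_q(a-\bar b)-J_q(\bar a-\bar b)\big]\varphi(x)K(x,y^\lambda)\,dx\,dy .
\end{multline*}
All the terms converge absolutely by H\"older's inequality and \eqref{eq:emb}. The last integral is nonnegative, since $a>\bar a$ wherever $\varphi(x)>0$.

\emph{Local term.} By the usual monotonicity inequality, it is at least
\[
c\int_{\{\nabla\varphi\ne0\}}(|\nabla u|+|\nabla u_\lambda|)^{p-2}|\nabla\varphi|^2\,dx .
\]
Where $\varphi>0$, \eqref{eq:two} gives $|\nabla u_\lambda|\le Cu_\lambda^{1+1/\alpha}\le Cu^{1+1/\alpha}$. So $|\nabla u|+|\nabla u_\lambda|$ is comparable to $|x|^{-\alpha-1}$ on $\{\varphi>0\}\setminus B_{R_0}$, uniformly in $\lambda$. Note that $(\alpha+1)(p-2)=N-2-\alpha$. For $R\ge R_0$ the local term is therefore at least
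\[
c\int_{B_R^c}|x|^{\alpha+2-N}|\nabla\varphi|^2\,dx\ge\frac{c\,\alpha^2}4\int_{B_R^c}|x|^{\alpha-N}\varphi^2\,dx .
\]
The last step is Hardy's inequality along rays. It needs no boundary condition at $|x|=R$. Indeed, $\varphi\le C|x|^{-\alpha}$ gives
\[
\alpha\int_R^\infty r^{\alpha-1}\varphi^2\,dr=-R^\alpha\varphi(R)^2-2\int_R^\infty r^\alpha\varphi\,\partial_r\varphi\,dr,
\]
and one concludes by the Cauchy--Schwarz inequality.

\emph{Right-hand side.} For $0\le\bar a<a$ we have $a^{P-1}-\bar a^{P-1}\le Ca^{P-2}(a-\bar a)$. So the right-hand side is at most $C\int u^{P-2}\varphi^2$. By \eqref{eq:exp2} and \eqref{eq:two}, $u^{P-2}\le CR^{-p'}|x|^{\alpha-N}$ in $B_R^c$. For large $R$ this part is absorbed by the local term. In $B_R$ the function $u^{P-2}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
\textbf{Step 1: a plane of symmetry.} If $\lambda\ge R$, then $\varphi_\lambda=0$ in $B_R$, so $\varphi_\lambda\equiv0$ by \eqref{eq:mp}. Let
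\[
\lambda_0=\inf\{\lambda:\ \varphi_{\lambda'}\equiv0\text{ for all }\lambda'\ge\lambda\}.
\]
This number is finite, since $u(0)>0$ and $u\to0$ at infinity. By continuity, $u\le u_{\lambda_0}$ in $\Sigma_{\lambda_0}$.

Suppose that $u\not\equiv u_{\lambda_0}$. Then there are a ball $D$ and $\delta>0$ such that, for all $\lambda$ near $\lambda_0$, we have $D\subset\Sigma_{\lambda+\delta}$ and $u-u_\lambda\le-\delta$ in $D$. In $\mathcal N_\lambda$, keep only the pairs with $y\in D$, $x\in B_R$ and $\varphi_\lambda(x)>0$. For these pairs the square bracket is at least
\[
\min_{|t|\le\|u\|_\infty}\big(J_q(t+\delta)-J_q(t)\big)>0,
\]
and $K_\lambda(x,y)\ge c(x_1-\lambda)$ by \eqref{eq:refl}. Hence
\begin{equation}\label{eq:linear}
\mathcal N_\lambda\ge c\int_{B_R}(x_1-\lambda)\varphi_\lambda\,dx\qquad\text{for $\lambda$ near $\lambda_0$.}
\end{equation}
On the other hand, the function
\[
(\lambda,t,x')\mapsto\frac{u(\lambda+t,x')-u(\lambda-t,x')}{t}=\int_{-1}^1\partial_1u(\lambda+rt,x')\,dr
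\]
is continuous for $t\ge0$, and it is nonpositive when $\lambda=\lambda_0$. So $\varphi_\lambda\le o(1)(x_1-\lambda)$ in $B_R\cap\Sigma_\lambda$ as $\lambda\to\lambda_0$. Together with \eqref{eq:mp} and \eqref{eq:linear}, this forces $\varphi_\lambda\equiv0$ for all $\lambda$ near $\lambda_0$, contrary to the definition of $\lambda_0$. Thus $u\equiv u_{\lambda_0}$, and $u$ is nonincreasing in $x_1$ in $\Sigma_{\lambda_0}$.

\textbf{Step 2: radial symmetry.} Step 1 applies in every direction. After a translation, $u$ is even in each coordinate, so $u(-x)=u(x)$. A plane of symmetry that misses the origin would then give two parallel planes of symmetry and make $u$ periodic, which is impossible. So every plane through the origin is a plane of symmetry, and $u$ is radial and nonincreasing.

\textbf{Step 3: strict monotonicity.} Suppose that $u$ is constant on $\{r_1<|x|<r_2\}$, and let $\lambda=\frac12(r_1+r_2)$. Then $u\le u_\lambda$ in $\Sigma_\lambda$ and $u\not\equiv u_\lambda$, while $u=u_\lambda$ on some ball $O\Subset\Sigma_\lambda$. Test both equations with a nonzero $0\le\zeta\in C_c^\infty(O)$ and subtract. Only the nonlocal terms remain, and
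\[
0=\int_O\zeta(x)\int_{\Sigma_\lambda}\big[J_q(u(x)-u(y))-J_q(u(x)-u_\lambda(y))\big]K_\lambda(x,y)\,dy\,dx>0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Non-uniqueness}\label{sec:non}

We prove Theorems \ref{thm:non} and \ref{thm:frac} together. Let $\nu=1$ for the first and $\nu=0$ for the second. Let $X$ be the space of radial functions in $\Dp$ with norm $\|u\|=[u]_{1,p}$ if $\nu=1$, and in $\Dq$ with norm $\|u\|=[u]_{s,q}$ if $\nu=0$. Put
\[
\J(u)=\frac\nu p[u]_{1,p}^p+\frac1q[u]_{s,q}^q-\frac1P\|u^+\|_P^P,\qquad\theta:=\frac\sigma N=1-\frac qP .
\]
A critical point of $\J$ on $X$ is nonnegative, as one sees by testing with $u^-$. It is a weak solution of the corresponding equation, as one sees by averaging test functions over rotations.

If $u^+\ne0$, the function $t\mapsto\J(tu)$ has a unique critical point $t_u>0$, and this is its maximum. We set
\[
\I(u)=\J(t_uu),\qquad m=\inf\{\I(u):u\in X,\ u^+\neq0\}.
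\]
By the implicit function theorem, $\I$ is $C^1$ on $\{u^+\ne0\}$, with $\I'(u)=t_u\J'(t_uu)$. It is invariant under dilations and under multiplication by positive constants. Dropping the local term gives
\begin{equation}\label{eq:Ilow}
\I(u)\ge\Big(\frac1q-\frac1P\Big)\Big(\frac{[u]_{s,q}^q}{\|u^+\|_P^q}\Big)^{1/\theta},
\end{equation}
with equality if $\nu=0$. In particular $m>0$. Every nonzero critical point satisfies $\J(u)=\I(u)\ge m$.

\subsection{Compactness and a topological criterion}

\begin{lemma}\label{lem:PS}
Suppose that $\J(u_n)\to\ell\in(0,2m)$ and $\J'(u_n)\to0$ in $X^*$. Then, after suitable dilations, a subsequence of $(u_n)$ converges in $X$.
\end{lemma}

\begin{proof}
By considering $\J(u_n)-\frac1P\J'(u_n)u_n$ we see that $(u_n)$ is bounded. Since $\ell>0$, we have $\liminf\|u_n\|_P>0$.

\textbf{Step 1: a nonzero weak limit.} For small $\delta>0$, cover $\RN\setminus\{0\}$ by balls $Q_i=B_{\delta|x_i|}(x_i)$ whose overlap is bounded in terms of $N$ only. Each $Q_i$ has at least $c/\delta$ disjoint rotated copies. So $[u]_{s,q,Q_i}^q\le C\delta[u]_{s,q}^q$ for radial $u$. Let $S(u)=\sup_i|x_i|^\beta|(u)_{Q_i}|$. By (R4), (R3) and the identity $\beta(P-q)=\sigma$,
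\begin{align*}
\|u\|_P^P&\le C\sum_i[u]_{s,q,Q_i}^P+C\sum_i|Q_i|\,|(u)_{Q_i}|^P\\
&\le C\delta^{\frac{P-q}q}[u]_{s,q}^P+CS(u)^{P-q}[u]_{s,q}^q ,
\end{align*}
with $C$ independent of $\delta$. Fixing $\delta$ small, we get $S(u_n)\ge c$ for large $n$. After dilations, $|(u_n)_{B_\delta(e_1)}|\ge c/2$. So along a subsequence $u_n\to u\ne0$ weakly in $X$ and a.e.

\textbf{Step 2: the limit is a critical point.} If $\nu=1$, we first show that the gradients converge a.e., by the method of \cite{BM}. Let $\psi_n=\max\{-1,\min\{1,u_n-u\}\}$, and let $0\le\zeta\in C_c^\infty(\RN)$ be radial. Then $\zeta\psi_n\to0$ weakly in $X$ and strongly in every $L^r$ with $r<\infty$. Hence $(\J'(u_n)-\J'(u))(\zeta\psi_n)\to0$. In the nonlocal term write
\[
\zeta\psi_n(x)-\zeta\psi_n(y)=\zeta(x)(\psi_n(x)-\psi_n(y))+\psi_n(y)(\zeta(x)-\zeta(y)).
\]
The first summand gives a nonnegative contribution. The contribution of the second tends to $0$, by H\"older's inequality and dominated convergence. The terms containing $\nabla\zeta$ or the nonlinearity also tend to $0$. Therefore
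\[
\int_{\{|u_n-u|<1\}}\zeta\,\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(u_n-u)\,dx\to0,
\]
and $\nabla u_n\to\nabla u$ a.e.\ along a subsequence.

For both values of $\nu$, a.e.\ convergence and boundedness now let us pass to the limit in $\J'(u_n)$. So $\J'(u)=0$, and $\J(u)\ge m$.

\textbf{Step 3: strong convergence.} Let $v_n=u_n-u$. Along a subsequence, $\nu[v_n]_{1,p}^p\to a_1$, $[v_n]_{s,q}^q\to a_2$ and $\|v_n^+\|_P^P\to a_3$. The Brezis--Lieb lemma \cite{BL} gives
\[
a_1+a_2=a_3,\qquad \frac{a_1}p+\frac{a_2}q-\frac{a_3}P=\ell-\J(u)<m .
\]
If $a_3>0$, the first identity gives $t_{v_n}\to1$. Then $\I(v_n)\to\ell-\J(u)<m$, which is impossible. So $a_3=0$ and $v_n\to0$ in $X$.
\end{proof}

For $\tau>0$ define the continuous function
\[
\Theta(u)=\int_{\{u>0\}}u^{P+i\tau}\,dx\in\mathbb C .
\]

\begin{proposition}\label{prop:top}
Suppose that, for some $\tau>0$ and $\ell_*\le2m$,
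\begin{itemize}
\item[(a)] $\Theta(u)\ne0$ whenever $\I(u)<\ell_*$;
\item[(b)] there is a continuous loop in $\{\I<\ell_*\}$ along which $\Theta$ has nonzero winding number about $0$.
\end{itemize}
Then $\J$ has two nonzero critical points which are not dilations of each other.
\end{proposition}

\begin{proof}
\textbf{Step 1: an auxiliary functional.} Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t$ for $t\le2m$ and $\chi$ constant for large $t$. Put
\[
\Phi(u)=\chi\big(\I(u)+(\log\|u\|)^2\big).
\]
By \eqref{eq:Ilow}, $\Phi$ extends by a constant to a $C^1$ functional on $X$, and $\inf\Phi=m$.

Let $(u_n)$ be a Palais--Smale sequence for $\Phi$ at a level $\ell<2m$. The norms $\|u_n\|$ are bounded above and below, and $2\log\|u_n\|=\Phi'(u_n)u_n\to0$. So $\I(u_n)\to\ell$ and $\I'(u_n)\to0$. With $t_n=t_{u_n}$ we have
\[
\I(u_n)=\nu\big(\tfrac1p-\tfrac1P\big)[t_nu_n]_{1,p}^p+\big(\tfrac1q-\tfrac1P\big)[t_nu_n]_{s,q}^q ,
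\]
so the numbers $t_n$ are bounded above and below. Lemma \ref{lem:PS} therefore applies to $t_nu_n$. After dilations and along a subsequence, $u_n\to U/\|U\|$, where $U$ is a critical point of $\J$ with $\J(U)=\ell$. By Ekeland's principle, the same conclusion, with $\ell=m$, holds for every minimizing sequence of $\Phi$. In particular $\J$ has a critical point $U$ at level $m$.

\textbf{Step 2: an invariant phase.} For $u^+\ne0$, let $b(u)$ be the unique real number with
\[
\int_{\{u>0\}}\arctan(\log u-b(u))\,u^P\,dx=0 .
\]
It depends continuously on $u$. The function $\Xi(u)=e^{-i\tau b(u)}\Theta(u)/\|u^+\|_P^P$ is invariant under dilations and under multiplication by positive constants. Since $b$ is real and continuous, $\Xi$ and $\Theta$ have the same winding number along any loop in $\{\I<\ell_*\}$.

\textbf{Step 3: minimax.} Let $\Gamma$ be the set of loops in $\{\Phi<\ell_*\}$ along which $\Xi$ has nonzero winding number. Normalizing the loop in (b) shows that $\Gamma\ne\emptyset$. Put
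\[
\ell=\inf_{\gamma\in\Gamma}\max\Phi\circ\gamma\in[m,\ell_*).
\]
By (a), $\Gamma$ is preserved by homotopies along which $\Phi$ does not increase. The deformation lemma \cite[Lemma 2.3]{Willem} then gives a Palais--Smale sequence for $\Phi$ at level $\ell$. If $\ell>m$, Step 1 provides a second critical point, whose energy differs from that of $U$.

Let $\ell=m$, and suppose that every critical point at level $m$ is a dilation of $U$. By Steps 1 and 2, $\Xi(u_n)\to\Xi(U)$ whenever $\Phi(u_n)\to m$, and $\Xi(U)\ne0$ by (a). So on $\{\Phi\le m+\e\}$, for small $\e$, the values of $\Xi$ lie in a disc that does not contain $0$. This set then contains no loop of $\Gamma$, which contradicts $\ell=m$.
\end{proof}

\begin{remark}
Step 1 uses neither (a) nor (b). It shows that \eqref{eq:P} has a positive solution in the whole range \eqref{eq:iso}, including $sq\le1$.
\end{remark}

\subsection{An entropy problem on the line}\label{subsec:ent}

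In this subsection the only parameter is $P\ge4$. Constants are absolute unless stated otherwise, and $o(1)$ denotes a quantity that depends only on $P$ and tends to $0$ as $P\to\infty$. Put
\[
L=\log P,\qquad\tau=2\pi/L .
\]
Let $T>0$ be a random variable with $\Prob(T\le t)=(1-e^{-t})^{P-1}$, and let $\xi=T-L$. The density of $\xi$ is
\[
g(t)=\frac{P-1}P\Big[\Big(1-\frac{e^{-t}}P\Big)^+\Big]^{P-2}e^{-t}\le e^{-t}\exp(-e^{-t}/2)\le\min\{1,Ce^{-|t|}\}.
\]
As $P\to\infty$, it converges uniformly to $g_\infty(t)=\exp(-t-e^{-t})$.

Let $\W$ be the set of probability densities $w$ on $\R$ such that $w(y)\le C_we^{-c_w|y|}$ for some $C_w,c_w>0$. Given $w\in\W$, let $Y$ have density $w$ and be independent of $T$, and put $Y'=Y+T$. The density of $Y'$ is at most $1$. Define
\[
\HH(w)=-\E\log w(Y'),\qquad\HH_*=\inf_\W\HH,\qquad\widehat w=\E\,e^{-i\tau Y}.
\]
The functional $\HH$ is invariant under translations. Since $\E(\log w(Y'))^+\le\int w=1$, it takes values in $[-1,\infty]$.

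\begin{lemma}\label{lem:smooth}
We have $\HH_*\le C_0$ for an absolute constant $C_0>0$. Moreover, there is a positive $w\in\W\cap C^1(\R)$ with $|w'|\le\frac P2w$ and $\HH(w)\le\HH_*+o(1)$.
\end{lemma}

\begin{proof}
Take $Y=\mathsf jL+\mathsf z$, where $\mathsf j$ and $\mathsf z$ are independent, $\Prob(\mathsf j=j)=\frac13\,2^{-|j|}$ for $j\in\mathbb Z$, and $\mathsf z$ has density $\frac12e^{-|y|}$. Then $w(Y')\ge\frac16\,2^{-|\mathsf j+1|}e^{-|\mathsf z+\xi|}$. This gives the first assertion.

Now let $w_0\in\W$ satisfy $\HH(w_0)\le\HH_*+1/P$. Put $\phi(y)=\frac P4e^{-P|y|/2}$ and $w=w_0*\phi$. This function has the required regularity. To estimate $\HH(w)$, write $\Ent f=-\int f\log f$ and $D(f\|k)=\int f\log(f/k)$. By the joint convexity of $a\log(a/b)$, the quantity $D$ does not increase when both arguments are convolved with the same probability density.

Let $f=w_0*g(\cdot-L)$. Then $\HH(w_0)=\Ent f+D(f\|w_0)$, and
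\[
\HH(w)=\Ent(f*\phi)+D(f*\phi\,\|\,w_0*\phi)\le\HH(w_0)+\Ent(f*\phi)-\Ent f .
\]
By the same monotonicity,
\begin{align*}
\Ent(f*\phi)-\Ent f&=\int\phi(z)\,D\big(f(\cdot-z)\,\|\,f*\phi\big)\,dz\\
&\le\int\phi(z)\,D\big(g(\cdot-z)\,\|\,g*\phi\big)\,dz=\Ent(g*\phi)-\Ent g .
\end{align*}
Both $g$ and $g*\phi$ are bounded by $Ce^{-|t|}$ and converge pointwise to $g_\infty$. By dominated convergence, the last difference is $o(1)$.
\end{proof}

The next lemma says that a density with no preferred phase modulo $L$ pays an entropy of almost $\log2$.

\begin{lemma}\label{lem:phase}
If $w\in\W$ and $|\widehat w|\le1/L$, then $\HH(w)\ge\HH_*+\log2-o(1)$.
\end{lemma}

\begin{proof}
Let $P$ be large, $n=\lfloor\sqrt L\rfloor$ and $\e=1/L$. For $a\in[0,L)$, split $\R$ into the cells
\[
D_j=a+\Big[\frac{jL}n,\frac{(j+1)L}n\Big)+L\mathbb Z,\qquad j=0,\dots,n-1 .
\]
The points $Y$ and $Y'=Y+L+\xi$ lie in different cells only if a point of $a+\frac Ln\mathbb Z$ lies between $Y$ and $Y+\xi$. Averaging over $a$, we can choose $a$ so that this event has probability at most $n\,\E|\xi|/L\le C/\sqrt L$.

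Put $\chi_j=(1-\e)\mathbf 1_{D_j}+\e/n$, $\mu_j=\int\chi_jw$ and $w_j=\chi_jw/\mu_j\in\W$. Since $\sum_j\chi_j=1$,
\begin{equation}\label{eq:loc}
\HH_*\le\sum_j\mu_j\HH(w_j)=\HH(w)+\sum_j\mu_j\log\mu_j+\E\Big[-\sum_j\chi_j(Y)\log\chi_j(Y')\Big].
\end{equation}
The expression in brackets is always at most $\log(n/\e)$. When $Y$ and $Y'$ lie in the same cell, it is at most $-\log(1-\e)+\e\log(n/\e)$. Its expectation is therefore at most $C(\log L)/\sqrt L=o(1)$.

Let $\pi_j=\Prob(Y\in D_j)$. On $D_j$, the values of $e^{-i\tau y}$ lie in an arc of length $2\pi/n$. Hence
\[
\pi_j\cos(\pi/n)-(1-\pi_j)\le|\widehat w|\le1/L .
\]
Thus $\mu_j\le\pi_j+\e\le\frac12+o(1)$ for every $j$, and $\sum_j\mu_j\log\mu_j\le-\log2+o(1)$. The lemma now follows from \eqref{eq:loc}.
\end{proof}

In contrast, moving mass by exactly one period costs less than $\log2$, by a margin that does not depend on $P$.

\begin{lemma}\label{lem:gap}
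There is an absolute constant $\delta\in(0,\frac1{10})$ with the following property for all large $P$. If $w\in\W$ is positive and $\HH(w)\le C_0+1$, then $w_\lambda=(1-\lambda)w+\lambda w(\cdot-L)$ satisfies
\[
\HH(w_\lambda)\le\HH(w)+\log2-5\delta\qquad\text{for all }\lambda\in[0,1].
\]
\end{lemma}

\begin{proof}
We may assume $0<\lambda<1$. Since $Y'-L=Y+\xi$,
\[
\HH(w_\lambda)=-(1-\lambda)\,\E\log\big[(1-\lambda)w(Y')+\lambda w(Y+\xi)\big]-\lambda\,\E\log w_\lambda(Y'+L).
\]
Use $w_\lambda(Y'+L)\ge\lambda w(Y')$. With $\mathcal R=w(Y+\xi)/w(Y')$ and $\mathsf h(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, we obtain
\begin{equation}\label{eq:mix}
\HH(w_\lambda)\le\HH(w)+\mathsf h(\lambda)-(1-\lambda)\,\E\log\Big(1+\frac{\lambda}{1-\lambda}\,\mathcal R\Big).
\end{equation}

We claim that $\mathcal R$ is bounded below with a probability that is bounded below. We have $\E(\log w(Y'))^-\le C_0+2$. Put $a=e^{-2(C_0+2)}$ and $A=\{w\ge a\}$. By Markov's inequality, $\Prob(Y'\in A)\ge\frac12$. Hence $\Prob(y_0+\xi\in A)\ge\frac12$ for some $y_0\in\R$. Fix an absolute constant $M$ with $\Prob(|\xi|>M)\le\frac14$. Since $g\le1$, the set $A'=A\cap[y_0-M,y_0+M]$ has measure at least $\frac14$. For large $P$ we have $g\ge c_M>0$ on $[-2M,2M]$, and so
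\[
\Prob\big(w(Y+\xi)\ge a\big)\ge\int_{A'}\int_{A'}w(y)g(y'-y)\,dy\,dy'\ge\frac{ac_M}{16}=:2c_1 .
\]
On the other hand, $\Prob(w(Y')>1/c_1)\le|\{w>1/c_1\}|\le c_1$. Therefore $\Prob(\mathcal R\ge ac_1)\ge c_1$, as claimed.

For $\lambda\in[\frac14,\frac34]$, the term subtracted in \eqref{eq:mix} is thus at least $\frac{c_1}4\log(1+\frac{ac_1}3)$, and $\mathsf h(\lambda)\le\log2$. For the other values of $\lambda$, we have $\mathsf h(\lambda)\le\mathsf h(\frac14)<\log2$.
\end{proof}

\subsection{From the energy to the entropy}

Now fix $N$ and $p$ with $P\ge2N$. As $s\to0$, we have $\theta\to0$ and $q\to P$. Let $u\ge0$ with $\|u\|_P=1$, and let $V(h)=|\{u>h\}|$. Then
\[
w_u(y):=Pe^{-Py}V(e^{-y})
\]
is a probability density on $\R$, and the layer-cake formula gives
\begin{equation}\label{eq:Theta}
\Theta(u)=\Big(1+\frac{i\tau}P\Big)\widehat{w_u}.
\end{equation}
Put $d_P=P\,\E\log(e^T-1)$, which is finite, and
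\[
\kappa_s=\frac{2q(q-1)\,\omega_N^{1+\theta}P^\theta}{\theta P(P-1)},\qquad
\Lambda_s=\Big(\frac1q-\frac1P\Big)\kappa_s^{1/\theta}e^{-d_P}.
\]

\begin{lemma}\label{lem:lower}
For every $s\in(0,1)$, if $u\ge0$, $\|u\|_P=1$ and $w_u\in\W$, then
\[
\Big(\frac1q-\frac1P\Big)[u]_{s,q}^{q/\theta}\ge\Lambda_se^{\HH(w_u)}.
\]
\end{lemma}

\begin{proof}
For $a>b$ we have $(a-b)^q=q(q-1)\iint_{b\le k<h<a}(h-k)^{q-2}\,dk\,dh$. Hence
\begin{equation}\label{eq:layer}
[u]_{s,q}^q=2q(q-1)\int_0^\infty\!\!\int_0^h(h-k)^{q-2}\int_{\{u>h\}}\int_{\{u\le k\}}K(x,y)\,dy\,dx\,dk\,dh .
\end{equation}
Among sets $E$ of given measure, $\int_{E^c}K(x,y)\,dy$ is smallest for the ball centred at $x$ (cf.\ \cite[Lemma 6.1]{DPV}). Therefore
\begin{equation}\label{eq:ball}
\int_{\{u\le k\}}K(x,y)\,dy\ge\frac{\omega_N^{1+\theta}}\theta\,V(k)^{-\theta}.
\end{equation}
Let $Y$ have density $w_u$. The pair $(h,k)=(e^{-Y},e^{-Y'})$ has density $P(P-1)(h-k)^{P-2}V(h)$ on $\{0<k<h\}$. Moreover, $q-P=-\theta P$ and
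\[
(h-k)^PV(k)=(e^T-1)^P\,w_u(Y')/P .
\]
So \eqref{eq:layer} and \eqref{eq:ball} give
\begin{equation}\label{eq:Z}
[u]_{s,q}^q\ge\kappa_s\,\E\,e^{\theta Z},\qquad Z:=-\log w_u(Y')-P\log(e^T-1).
\end{equation}
Since $\E Z=\HH(w_u)-d_P$, the lemma follows from Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $(w_\lambda)$ be a family of positive $C^1$ probability densities, indexed by a compact interval and independent of $s$. Suppose that $w_\lambda(y)$ and $w_\lambda'(y)$ are continuous in $(\lambda,y)$, and that
\[
|w_\lambda'|\le\tfrac P2w_\lambda,\qquad w_\lambda(y)\le Ce^{-c|y|}
\]
uniformly in $\lambda$. Then there is a continuous path $\lambda\mapsto u^\lambda$ of positive radial functions in $\Dp$, independent of $s$, such that $u^\lambda$ is determined by $w_\lambda$, $\|u^\lambda\|_P=1$, $w_{u^\lambda}=w_\lambda$, and
\[
\limsup_{s\to0}\ \max_\lambda\ \log\frac{\I(u^\lambda)}{\Lambda_s}\le\sup_\lambda\HH(w_\lambda)+\frac N{P-1}.
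\]
\end{lemma}

\begin{proof}
We drop the index $\lambda$. Constants may depend on $N$, $P$ and the family, but not on $\lambda$ or $s$.

\textbf{Step 1: construction.} Define $r(y)$ by $\omega_Nr(y)^N=e^{Py}w(y)/P$. Then
\[
1\le\frac P{2N}\le(\log r)'\le\frac{3P}{2N},
\]
so $r$ is a $C^1$ diffeomorphism of $\R$ onto $(0,\infty)$. Set $u(x)=e^{-y}$ for $|x|=r(y)$. Then $w_u=w$ and $\|u\|_P=1$. We also have
\[
|x|\,|\nabla u|\le u,\qquad|x|^\beta u=\Big(\frac{w(y)}{P\omega_N}\Big)^{1/P},\qquad|\log r(y)|\le C(1+|y|).
\]
It follows that $|x|^\beta u+|x|^{\beta+1}|\nabla u|\le Ce^{-c|\log|x||}$. Hence $u\in\Dp$ and $[u]_{1,p}\le C$. The path is continuous by dominated convergence.

\textbf{Step 2: the nonlocal energy.} Let $h=e^{-y}$ and $k=e^{-y-t}$ with $t>0$. If $u(x)>h$, then $|x|<r(y)\le e^{-t}r(y+t)$. So the set $\{u\le k\}$ lies outside the ball of radius $(1-e^{-t})\,r(y+t)$ centred at $x$. Thus \eqref{eq:ball} can be reversed at the cost of a factor $(1-e^{-t})^{-N\theta}$. With $Z$ as in \eqref{eq:Z}, we get
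\[
[u]_{s,q}^q\le\kappa_s\,\E\,e^{\theta\widetilde Z},\qquad\widetilde Z:=Z-N\log(1-e^{-T}).
\]
The variable $-\log(1-e^{-T})$ is exponential with mean $1/(P-1)$. Hence
\[
\E\widetilde Z=\HH(w)-d_P+\frac N{P-1}.
\]
Since $|\log w(y)|\le C(1+|y|)$, we have $|\widetilde Z|\le C(1+|Y|+T+|\log(1-e^{-T})|)$. So $\E\,e^{c|\widetilde Z|}\le C$ for some $c>0$, and $\theta^{-1}\log\E\,e^{\theta\widetilde Z}=\E\widetilde Z+O(\theta)$. This proves
\begin{equation}\label{eq:up}
\Big(\frac1q-\frac1P\Big)[u]_{s,q}^{q/\theta}\le\Lambda_s\exp\Big(\HH(w)+\frac N{P-1}+O(\theta)\Big),
\end{equation}
which is the assertion for $\nu=0$.

\textbf{Step 3: the local term is negligible.} Let $\nu=1$. By \eqref{eq:Z} and Jensen's inequality, $[u]_{s,q}^q\ge c/\theta$ for small $s$. The number $t=t_u$ satisfies
\[
t^{P-q}=[u]_{s,q}^q+t^{p-q}[u]_{1,p}^p\ge c/\theta .
\]
Hence $t\to\infty$, and $\e_s:=\frac qp\,t^{p-q}[u]_{1,p}^p\to0$ as $s\to0$, uniformly in $\lambda$. Then
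\begin{align*}
\I(u)=\frac{t^q}q\big([u]_{s,q}^q+\e_s\big)-\frac{t^P}P
&\le\Big(\frac1q-\frac1P\Big)\big([u]_{s,q}^q+\e_s\big)^{1/\theta}\\
&\le\Big(\frac1q-\frac1P\Big)[u]_{s,q}^{q/\theta}\,e^{C\e_s},
\end{align*}
and the assertion follows from \eqref{eq:up}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:non} and \ref{thm:frac}}

Let $\delta$ be as in Lemma \ref{lem:gap}. Choose an absolute constant $C_1\ge2$ so that the following hold whenever $N\ge2$ and $P\ge C_1N$: Lemma \ref{lem:gap} applies, the terms $o(1)$ in Lemmas \ref{lem:smooth} and \ref{lem:phase} are at most $\delta$, and $N/(P-1)\le\delta$. Since $P/N=p/(N-p)$, the condition $P\ge C_1N$ means $p\ge(1-\e_0)N$ with $\e_0=1/(1+C_1)$. Fix such $N$ and $p$. We apply Proposition \ref{prop:top} with
\[
\tau=\frac{2\pi}L,\qquad\ell_*=2\Lambda_s\,e^{\HH_*-\delta}.
\]

\textbf{Step 1: $\ell_*<2m$, and (a) holds.} Let $u\in X$ with $\|u^+\|_P=1$. Approximate it in $X$ by radial functions $u_k\in C_c^\infty(\RN)$ with $\|u_k^+\|_P=1$. The densities $w_k=w_{u_k^+}$ belong to $\W$, because $u_k$ is bounded and has compact support. By \eqref{eq:Ilow}, the inequality $[u_k]_{s,q}\ge[u_k^+]_{s,q}$ and Lemma \ref{lem:lower},
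\[
\I(u)=\lim_k\I(u_k)\ge\Lambda_s\limsup_ke^{\HH(w_k)}.
\]
Hence $m\ge\Lambda_se^{\HH_*}$, and so $\ell_*<2m$. If $\Theta(u)=0$, then $\widehat{w_k}\to0$ by \eqref{eq:Theta}, and Lemma \ref{lem:phase} gives $\I(u)\ge\ell_*$.

\textbf{Step 2: (b) holds for small $s$.} Let $w$ be given by Lemma \ref{lem:smooth}, so that $\HH(w)\le\HH_*+\delta$. Since $2\delta<\log2$, Lemma \ref{lem:phase} shows that $\widehat w\ne0$. Define
\[
w_\lambda=\begin{cases}(1-\lambda)w+\lambda w(\cdot-L),&0\le\lambda\le1,\\[2pt] w(\cdot-(2-\lambda)L),&1\le\lambda\le2.\end{cases}
\]
Then $w_0=w_2=w$, and the family satisfies the hypotheses of Lemma \ref{lem:upper}. By Lemma \ref{lem:gap} and translation invariance, $\HH(w_\lambda)\le\HH_*+\log2-4\delta$ for all $\lambda$. Lemma \ref{lem:upper} therefore gives a loop $(u^\lambda)$ in $X$ with
\[
\limsup_{s\to0}\ \max_\lambda\ \log\frac{\I(u^\lambda)}{\Lambda_s}\le\HH_*+\log2-3\delta .
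\]
So the loop lies in $\{\I<\ell_*\}$ for all $s$ below some $s_0(N,p)>0$.

Since $\tau L=2\pi$, we have $\widehat{w_\lambda}=\widehat w$ for $0\le\lambda\le1$, and $\widehat{w_\lambda}=e^{2\pi i\lambda}\widehat w$ for $1\le\lambda\le2$. By \eqref{eq:Theta}, $\Theta$ has winding number $1$ along the loop.

\textbf{Step 3: conclusion.} Proposition \ref{prop:top} gives two nontrivial nonnegative radial solutions which are not dilations of each other. A nonzero function in $L^P(\RN)$ is radial about at most one point, so allowing translations does not identify them either. For $\nu=1$ both solutions are positive by Theorem \ref{thm:decay}. \qed

\end{document}
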